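\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\N{\mathbb{N}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Wilson's large sieve via Chebyshev's identity]{A short proof of Wilson's large sieve for quadratic characters via Chebyshev's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Wilson's large sieve for quadratic characters with a multiplicative weight, using only the estimates of Chebyshev, Mertens and P\'olya--Vinogradov. The argument also removes the factor $M^{\epsilon}$ from the bound.
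\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Quadratic Large Sieve With A Multiplicative Weight}
Cancellation in bilinear sums of Jacobi symbols is a standard input in work on quadratic $L$-functions \cite{Sound}, on class groups \cite{FK}, and on the solubility of conics and quadrics in families \cite{FI,WilsonQuadrics}. Throughout, $M,N\geq 2$, and $a_n,b_m$ are complex numbers of modulus at most $1$ which vanish at even indices. For an arithmetic function $f$ put
\[
S_f(N,M)=\mathop{\sum\sum}_{n\leq N,\;m\leq M}a_nb_mf(m)\left(\frac{n}{m}\right).
\]
For the constant weight $f=1$, the known estimates include these:
\begin{itemize}
\item Elliott's method \cite{Elliott}, \cite[pp.~236--237]{HB}:
\begin{equation}\label{Elliottbound}
S_1(N,M)\ll \big(MN^{1/2}+M^{1/2}N^{3/2}\big)(\log N)^{1/2};
\end{equation}
\item Heath-Brown \cite{HB}, for every $\epsilon>0$:
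\begin{equation}
S_1(N,M)\ll_{\epsilon}(MN)^{\epsilon}\big(MN^{1/2}+M^{1/2}N\big);
\end{equation}
\item Jiang--Lau--Tang \cite[Corollary 1.5]{JLT}:
\begin{equation}\label{JLTbound}
S_1(N,M)\ll MN^{1/2}\log N+M^{1/2}N\log M.
\end{equation}
\end{itemize}
A weight such as $f=1/\tau$ can be absorbed into $b_m$, but then \eqref{Elliottbound}--\eqref{JLTbound} do not register that $f$ is small on average. Wilson showed that the saving from $f$ and the saving from the Jacobi symbol can be had together.

\begin{theorem}[\cite{Wilson}, Theorem 1.1]\label{Wilsontheorem}
Let $f$ be multiplicative, with
\begin{equation}\label{fcondition}
0\leq f(p^j)\leq f(p)\leq 1\qquad(p\ \text{prime},\ j\geq 1),
\end{equation}
and assume that, for some $0<\alpha\leq 1$,
\begin{equation}\label{density}
\sum_{p\leq X}\frac{f(p)}{p}=\alpha\log\log X+O(1)\qquad(X\geq 2).
\end{equation}
Then, for every $\epsilon>0$,
\[
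S_f(N,M)\ll_{\epsilon}\frac{MN^{1/2}\log N}{(\log M)^{1-\alpha}}+\frac{M^{1/2+\epsilon}N^{3/2}(\log N)^{1/2}}{(\log M)^{(1-\alpha)/2}}.
\]
\end{theorem}

As in the proof given in \cite[\S2]{Wilson}, the function $f$ is understood to be non-negative, and the constant in the $O(1)$ of \eqref{density} is regarded as absolute.

This note gives a short proof of Theorem \ref{Wilsontheorem}. It yields a somewhat stronger statement, in which neither $\epsilon$ nor the hypothesis \eqref{density} appears. Write
\[
E=\frac{1}{\log M}\exp\Bigg(\sum_{p\leq M}\frac{f(p)}{p}\Bigg).
\]

\begin{theorem}\label{maintheorem}
Every multiplicative function $f$ obeying \eqref{fcondition} satisfies
\[
S_f(N,M)\ll EMN^{1/2}\log N+(EM)^{1/2}N^{3/2}(\log N)^{1/2},
\]
with an absolute implied constant.
\end{theorem}

Under \eqref{density} we have $E\ll(\log M)^{\alpha-1}$, so Theorem \ref{Wilsontheorem} follows for all $M,N\geq2$, even with $\epsilon=0$. The version with a harmonic weight, \cite[Corollary 1.2]{Wilson}, is sharpened in the same way.

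\begin{corollary}\label{harmonic}
For $f$ as in Theorem \ref{maintheorem} and $2\leq W\leq N$,
\[
\mathop{\sum\sum}_{W<n\leq N,\;m\leq M}\frac{a_n}{n}b_mf(m)\left(\frac{n}{m}\right)\ll\frac{EM\log N}{W^{1/2}}+(EMN\log N)^{1/2},
\]
with an absolute implied constant.
\end{corollary}

\subsection{The Method And Its Sources}
We keep the outline of Wilson's argument, which builds on that for \eqref{Elliottbound}: apply Cauchy--Schwarz, replace $f$ by a divisor sum lying above it, and use the P\'olya--Vinogradov inequality off the diagonal. The difficulty lies in finding the divisor sum. The natural candidate is
\[
\prod_{p\mid m}f(p)=\sum_{d\mid m}\mu(d)\hat f(d),\qquad\text{where}\quad\hat f(d)=\prod_{p\mid d}(1-f(p)),
\]
but its large divisors contribute too much. Wilson removes them with a Hooley neutraliser, in the form given by Sofos \cite[\S4]{Sofos}, replacing $\mu$ by combinatorial sieve weights. That route requires the neutraliser inequality, the fundamental lemma of sieve theory applied with a coprimality condition, Shiu's theorem \cite{Shiu}, and mean values of divisor functions.

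None of these is used here. We keep every divisor and multiply its term by
\[
d^{-\delta}\,\frac{\log(M/d)}{\log M},
\]
which makes the large divisors harmless. A single application of Chebyshev's identity $\log=1*\Lambda$ then shows both that the new sum lies above $f$ and that its mean is small. No cancellation in the M\"obius function has to be estimated.

The ingredients are classical. Bounding the mean of a non-negative multiplicative function through $\log=1*\Lambda$ is the method of Hall \cite{Hall} and Halberstam--Richert \cite{HR}, and the case $\delta=0$ of \eqref{majorises} and \eqref{mean} below is a simple form of their argument. Untruncated weights of the shape $\mu(d)\log^k(M/d)$ are familiar from Selberg's proof of the prime number theorem \cite{Selberg}, and the factor $d^{-\delta}$ is in the spirit of Rankin's trick \cite{Rankin}. The contribution of this note is the observation that the two factors together can replace the sieve.

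\section{Chebyshev's Identity and the Large Sieve}

We quote three textbook results \cite[Theorems 2.4, 2.7 and 9.18]{MV}. The first two are the estimates of Chebyshev and Mertens, which give, for $1<z\leq x$,
\begin{equation}\label{primes}
\sum_{l\leq x}\Lambda(l)\ll x,\qquad\sum_{p\leq z}\frac{\log p}{p}\ll\log z,\qquad\sum_{z<p\leq x}\frac1p\leq\log\frac{\log x}{\log z}+O(1).
\end{equation}
The third is the P\'olya--Vinogradov inequality: for every non-principal character $\chi$ modulo $q$, primitive or not, and every $x\geq1$,
\begin{equation}\label{PV}
\sum_{k\leq x}\chi(k)\ll q^{1/2}\log q.
\end{equation}
All implied constants are absolute. The whole construction is contained in the next lemma.

\begin{lemma}\label{majorant}
Let $f$ be a multiplicative function obeying \eqref{fcondition}. For $\delta\geq0$ define
\[
\nu_{\delta}(m)=\sum_{d\mid m}\frac{\mu(d)\hat f(d)}{d^{\delta}}\,\frac{\log(M/d)}{\log M}.
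\]
Then, with $\chi$ denoting any non-principal character modulo $q$,
\begin{align}
\nu_{\delta}(m)&\geq f(m)\qquad\text{for all } m\leq M,\label{majorises}\\
\sum_{m\leq M}\nu_{\delta}(m)&\ll EM(1+\delta\log M),\label{mean}\\
\sum_{m\leq M}\nu_{\delta}(m)\chi(m)&\ll q^{1/2}(\log q)\left(1+\frac{M^{1-\delta/4}}{\log M}\right).\label{twisted}
\end{align}
\end{lemma}

\begin{proof}
Put $h(d)=\mu(d)\hat f(d)d^{-\delta}$ and $g=1*h$, so that
\[
g(k)=\prod_{p\mid k}\left(1-\frac{1-f(p)}{p^{\delta}}\right).
\]
We have $\log(M/d)=\log(M/m)+\log(m/d)$ and $h*\log=h*1*\Lambda=g*\Lambda$. Hence
\begin{equation}\label{identity}
\nu_{\delta}(m)\log M=g(m)\log\frac Mm+\sum_{kl=m}g(k)\Lambda(l).
\end{equation}

\emph{Proof of \eqref{majorises}.} Since $f(p^j)\leq f(p)\leq g(p)\leq1$, every divisor $k$ of $m$ satisfies $g(k)\geq g(m)\geq f(m)$. For $m\leq M$ the right side of \eqref{identity} is therefore at least
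\[
f(m)\Bigg(\log\frac Mm+\sum_{l\mid m}\Lambda(l)\Bigg)=f(m)\log M.
\]

\emph{Proof of \eqref{mean}.} Summing \eqref{identity} and using Chebyshev's estimate, we find
\begin{align*}
(\log M)\sum_{m\leq M}\nu_{\delta}(m)&=\sum_{k\leq M}g(k)\Bigg(\log\frac Mk+\sum_{l\leq M/k}\Lambda(l)\Bigg)\ll M\sum_{k\leq M}\frac{g(k)}{k}\\
&\leq M\prod_{p\leq M}\left(1+\frac{g(p)}{p-1}\right)\ll M\exp\Bigg(\sum_{p\leq M}\frac{g(p)}{p}\Bigg).
\end{align*}
To compare $g$ with $f$, note that $g(p)-f(p)=(1-f(p))(1-p^{-\delta})\leq\min(\delta\log p,1)$. Let $u=1+\delta\log M$ and $z=M^{1/u}$, so that $1<z\leq M$ and $\delta\log z\leq1$. By \eqref{primes},
\begin{equation}\label{comparison}
\sum_{p\leq M}\frac{g(p)-f(p)}{p}\leq\delta\sum_{p\leq z}\frac{\log p}{p}+\sum_{z<p\leq M}\frac1p\leq\log u+O(1),
\end{equation}
and \eqref{mean} follows.

\emph{Proof of \eqref{twisted}.} Write $m=dk$ in the definition of $\nu_\delta$. By \eqref{PV},
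\begin{align*}
(\log M)\sum_{m\leq M}\nu_{\delta}(m)\chi(m)&=\sum_{d\leq M}h(d)\chi(d)\log\frac Md\sum_{k\leq M/d}\chi(k)\\
&\ll q^{1/2}(\log q)\sum_{d\leq M}d^{-\delta}\log\frac Md.
\end{align*}
If $\delta\geq2$, the last sum is $O(\log M)$. If $\delta<2$, then $d^{-\delta}\leq d^{-\delta/4}\leq M^{-\delta/4}(M/d)^{1/2}$, and so the sum is
\[
\ll M^{-\delta/4}\sum_{d\leq M}(M/d)^{3/4}\ll M^{1-\delta/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $\chi_n(m)$ equal $\left(\frac nm\right)$ for odd $m$ and $0$ for even $m$. By quadratic reciprocity, $\chi_n$ is a character modulo $4n$, and it is non-principal unless $n$ is a square.

The case $\delta=0$ of \eqref{majorises} and \eqref{mean} gives $\sum_{m\leq M}f(m)\ll EM$. From now on take
\[
\delta=\frac{8\log N}{\log M},\qquad\text{so that}\qquad M^{\delta/4}=N^2\quad\text{and}\quad1+\delta\log M\ll\log N.
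\]
By Cauchy--Schwarz and \eqref{majorises},
\begin{align*}
|S_f(N,M)|^2&\leq\Bigg(\sum_{m\leq M}f(m)\Bigg)\sum_{m\leq M}\nu_{\delta}(m)\Bigg|\sum_{n\leq N}a_n\chi_n(m)\Bigg|^2\\
&\ll EM\mathop{\sum\sum}_{n_1,n_2\leq N}\Bigg|\sum_{m\leq M}\nu_{\delta}(m)\chi_{n_1n_2}(m)\Bigg|.
\end{align*}

If $n_1n_2$ is a square, then $n_1=rs_1^2$ and $n_2=rs_2^2$ with a common $r$. There are thus at most $\sum_{r\leq N}N/r\ll N\log N$ such pairs. Since $\nu_{\delta}(m)\geq0$ for $m\leq M$, the inner sum for each of them is $O(EM\log N)$ by \eqref{mean}.

There are at most $N^2$ other pairs. For each of these, \eqref{twisted} with $q=4n_1n_2\leq 4N^2$, together with $1/\log M\leq E$, shows that the inner sum is
\[
\ll N(\log N)\left(1+\frac{EM}{N^2}\right).
\]
Altogether
\[
|S_f(N,M)|^2\ll EM\big(EMN(\log N)^2+N^3\log N\big).
\]
This proves Theorem \ref{maintheorem}, and with it Theorem \ref{Wilsontheorem}.
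\end{proof}

\begin{proof}[Proof of Corollary \ref{harmonic}]
As in \cite{Wilson}, we sum by parts in $n$. The sum in question equals
\[
\left[\frac{S_f(t,M)}{t}\right]_{t=W}^{t=N}+\int_W^N\frac{S_f(t,M)}{t}\,\frac{\mathrm dt}{t}.
\]
For $W\leq t\leq N$, Theorem \ref{maintheorem} gives
\[
\frac{S_f(t,M)}{t}\ll t^{-1/2}EM\log N+t^{1/2}(EM\log N)^{1/2},
\]
and the stated bound follows on integrating.
\end{proof}

\begin{remark}
The factor $1+\delta\log M\asymp\log N$ in \eqref{mean} is the price of avoiding the sieve; a neutraliser has no such loss. We recover it by using the bound $O(N\log N)$ for the number of pairs with $n_1n_2$ a square, where \cite{Wilson} uses $O(N(\log N)^2)$.

Under \eqref{density} the price is lower. Keeping the factor $1-f(p)$ in the sum over $z<p\leq M$ improves the right side of \eqref{comparison} to $(1-\alpha)\log u+O(1)$. The same proof then gives Theorem \ref{Wilsontheorem} with $\epsilon=0$ and with $(\log N)^{1-\alpha/2}$ in place of $\log N$ in the first term.
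\end{remark}

\begin{thebibliography}{99}

\bibitem{Elliott}
P.~D.~T.~A. Elliott, \emph{On the mean value of $f(p)$}, Proc. London Math. Soc. (3) \textbf{21} (1970), 28--96.

\bibitem{FK}
\'E.~Fouvry and J.~Kl\"uners, \emph{On the $4$-rank of class groups of quadratic number fields}, Invent. Math. \textbf{167} (2007), 455--513.

\bibitem{FI}
J.~Friedlander and H.~Iwaniec, \emph{Ternary quadratic forms with rational zeros}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 97--113.

\bibitem{HR}
H.~Halberstam and H.-E. Richert, \emph{On a result of R.~R.~Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{Hall}
R.~R. Hall, \emph{Halving an estimate obtained from Selberg's upper bound method}, Acta Arith. \textbf{25} (1974), 347--351.

\bibitem{HB}
D.~R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{JLT}
Y.~Jiang, Y.-K. Lau and Z.~Tang, \emph{The quadratic large sieve on dyadic intervals}, arXiv:2612.48721.

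\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Rankin}
R.~A. Rankin, \emph{The difference between consecutive prime numbers}, J. London Math. Soc. \textbf{13} (1938), 242--247.

\bibitem{Selberg}
A.~Selberg, \emph{An elementary proof of the prime-number theorem}, Ann. of Math. (2) \textbf{50} (1949), 305--313.

\bibitem{Shiu}
P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. reine angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Sofos}
E.~Sofos, \emph{Serre's problem on the density of isotropic fibres in conic bundles}, Proc. London Math. Soc. (3) \textbf{113} (2016), 261--288.

\bibitem{Sound}
K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. (2) \textbf{152} (2000), 447--488.

\bibitem{WilsonQuadrics}
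C.~Wilson, \emph{Asymptotics for local solubility of diagonal quadrics over a split quadric surface}, arXiv:2404.11489.

\bibitem{Wilson}
C.~Wilson, \emph{An improved large sieve for quadratic characters via Hooley neutralisers and its applications}, arXiv:2506.22667.

\end{thebibliography}

\end{document}
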